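\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\def\PE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\rset{\mathbb{R}}
\def\zset{\mathbb{Z}}
\def\tset{\mathbb{T}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\fmin{f_{\min}}
\def\fmax{f_{\max}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{The false alarm probability of the Lomb--Scargle periodogram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Irregular sampling; Lomb--Scargle periodogram; False alarm probability; Gaussian extremes; Aliasing.}

\begin{abstract}
We find the asymptotic null distribution of the highest peak of the Lomb--Scargle periodogram over a continuous band of frequencies. Under a condition on the spectral window that allows strong aliases, we prove that Baluev's approximation of the false alarm probability has a vanishing relative error, uniformly over all significance levels. For $n$ observations at renewal times or at jittered times, this holds if and only if the logarithm of the time--bandwidth product is $o(\sqrt n)$. We also give a one-sided bound for finite samples.
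\end{abstract}
\maketitle

\section{Introduction}
Deciding whether a peak of a periodogram reveals a periodic signal is one of the oldest problems of time series analysis. For equally spaced observations, the limit law of the highest peak is known, both over the Fourier frequencies \cite{DM} and over all frequencies \cite{TW}. Astronomical observations are rarely equally spaced, and they are often searched at frequencies far above the mean sampling rate. The standard tool in this setting is the periodogram of Lomb \cite{Lo} and Scargle \cite{Sc}; see \cite{VdP} for a survey.

Let $Y_1,\dots,Y_n$ be observed at times $X_1,\dots,X_n$, not all equal. Unless stated otherwise, we work under the null hypothesis that $Y=(Y_1,\dots,Y_n)$ is standard Gaussian. The Lomb--Scargle periodogram $P_n(f)$ is half the squared norm of the orthogonal projection of $Y$ onto the span of $(\cos 2\pi fX_j)_{j\le n}$ and $(\sin2\pi fX_j)_{j\le n}$. The problem is to evaluate the \emph{false alarm probability} $\PP(Z_n>z)$, where
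$$
Z_n=\sup_{\fmin\le f\le\fmax}P_n(f)\;.
$$

Scargle \cite{Sc} proposed the expression $1-(1-\rme^{-z})^M$, where $M$ is a ``number of independent frequencies''. This number has no evident meaning under irregular sampling, and it has been fitted by simulation \cite{HB}. See \cite{FEF} for a criticism of this practice and \cite{Su} for a resampling method based on extreme value models. The closest earlier work is that of Baluev \cite{Ba}. From the inequality of Davies \cite{Da} he obtained an upper bound, and he proposed the approximation
\begin{equation}\label{eq:baluev}
\PP(Z_n>z)\approx 1-\rme^{-\tau(z)}\;,\qquad \tau(z)=W\sqrt z\,\rme^{-z}\;,\qquad W=2\sqrt\pi\,s_n(\fmax-\fmin)\;,
\end{equation}
where $s_n^2$ is the empirical variance of the times. (His formula has a factor $1-\rme^{-z}$ in front of $\rme^{-\tau(z)}$, which makes no difference as $W\to\infty$.) This approximation is in common use, but to our knowledge it rests on heuristics and simulations. The limit theorems for a fixed stationary $\chi^2$ process \cite{Li} do not apply: here the process is not stationary, it changes with $n$, and its correlations are almost periodic instead of decaying.

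We prove that (\ref{eq:baluev}) is asymptotically exact under an integral condition on the spectral window of the times. The error is controlled in relative terms and at all levels, so that very small false alarm probabilities are covered. For two random sampling schemes, one of which has strong daily aliases, we find the exact range of validity: it is $\log W=o(\sqrt n)$. Outside this range, (\ref{eq:baluev}) fails for every choice of the times. The proofs combine classical tools for Gaussian extremes with Royen's correlation inequality \cite{Ro} and, for renewal times, with a deviation inequality of L\'evy-Leduc, Moulines and Roueff \cite{LMR}.

Section~\ref{sec:main} contains the results for general times, with outlines of the arguments. Section~\ref{sec:schemes} treats the two sampling schemes. Complete proofs are in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:main}
In this section the times are deterministic. The times and the band may depend on $n$, and $n$ may run along a subsequence. Let $\bar X$ be the mean of the times. Define the standardized times and the spectral window by
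$$
t_j=\frac{X_j-\bar X}{s_n}\;,\qquad \phi(\omega)=\frac1n\sum_{j=1}^n\rme^{\rmi\omega t_j}\;.
$$
In the variable $\omega=2\pi s_nf$, the band becomes an interval $[a,b]$ of length $L=\sqrt\pi\,W$. Let $V_\omega$ be the span of $(\cos\omega t_j)_j$ and $(\sin\omega t_j)_j$, and let $\Pi(\omega)$ be the orthogonal projection onto $V_\omega$. A shift of the times does not change this span, so $P_n(f)=|\Pi(\omega)Y|^2/2$.

The space $V_\omega$ is a plane if and only if $|\phi(2\omega)|<1$. When this holds on $[a,b]$, the map $\Pi$ is smooth. We then let $\lambda(\omega)$ be the mean of $|\Pi'(\omega)w|$ over the unit circle of $V_\omega$, and set
$$
W_\star=\frac1{\sqrt\pi}\int_a^b\lambda(\omega)\,d\omega\;.
$$
Our first result holds for finite samples and any amount of aliasing.

\begin{theo}\label{th:bound}
Assume that $|\phi(2\omega)|<1$ on $[a,b]$. Then, for all $z\ge3$,
\begin{equation}\label{eq:bound}
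\PP(Z_n>z)\le1-\exp\left\{-(1+3\rme^{-z/2})\,W_\star\sqrt z\,\rme^{-z}-2\rme^{-z}\right\}.
\end{equation}
\end{theo}

The proof, in Section~\ref{sec:pbound}, applies Davies' inequality on short sub-bands and joins them by Royen's inequality. For $z\ge15$, the factor $1+3\rme^{-z/2}$ is below $1.002$.

A matching lower bound needs a condition on the times. For instance, with equally spaced times the periodogram is periodic in $f$, and widening the band beyond one period does not change $Z_n$. Put $g(x)=x/(1+x)$. We make two assumptions.
\begin{enumerate}[(H1)]
\item $L\to\infty$, and $\max_j|t_j|\le K$ for a constant $K$.
\item For some $\beta>2$, with $J=[1/K,L]\cup[2a,2b]$,
$$
\frac{\log L}{L}\int_J|\phi(\omega)|\,L^{\beta g(|\phi(\omega)|)}\,d\omega\to0\;.
$$
\end{enumerate}
Assumption (H2) is an averaged form of Berman's condition \cite[Chapter 4]{LLR}. It allows aliases of any fixed height less than one. For example, it holds if $|\phi|\le\rho<1$ on $J$ and $\int_J|\phi|\le L^\gamma$, for constants $\rho$ and $\gamma<(1-\rho)/(1+\rho)$.

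\begin{theo}\label{th:main}
Assume (H1)--(H2). Then $W_\star/W\to1$ and
\begin{equation}\label{eq:main}
\sup_{z\ge1}\left|\frac{\PP(Z_n>z)}{1-\exp(-W\sqrt z\,\rme^{-z})}-1\right|\to0\;.
\end{equation}
In particular, for all $x\in\rset$,
\begin{equation}\label{eq:gumbel}
\PP\left(Z_n-\log W-\tfrac12\log\log W\le x\right)\to\exp(-\rme^{-x})\;.
\end{equation}
\end{theo}

\begin{proof}[Proof (sketch)]
The upper bound comes from Theorem~\ref{th:bound}. For the lower bound, we write $\sqrt{2Z_n}$ as the maximum of a Gaussian field indexed by frequency and phase. We cut the band into blocks of fixed length, and use (H2) to discard the $o(L)$ blocks that are most affected by aliasing. Proposition~\ref{prop:block} bounds from below the probability of an exceedance in each remaining block. Proposition~\ref{prop:dec} shows that these blocks can be treated as independent, with an error $o(\tau(z))$. The details are in Sections~\ref{sec:inter} and~\ref{sec:pmain}.
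\end{proof}

\begin{remark}
By (\ref{eq:gumbel}), the function $(1-\rme^{-z})^M$ approximates the distribution function of $Z_n$ uniformly if and only if $M\sim W\sqrt{\log W}$. This identifies the number of independent frequencies. It is not proportional to the bandwidth, and it can be far larger than $n$.
\end{remark}

The next result limits the range of (\ref{eq:gumbel}), whatever the times are.

\begin{theo}\label{th:nec}
For arbitrary times and bands, suppose that $m_n\ge0$ and that $\PP(Z_n-m_n\le x)\to\exp(-\rme^{-x})$ for all $x$. Then $m_n=o(\sqrt n)$. In particular, if $W\to\infty$, then (\ref{eq:main}) can hold only when $\log W=o(\sqrt n)$.
\end{theo}

\begin{proof}[Proof (sketch)]
The quantity $|Y|^2/n$ fluctuates on the scale $n^{-1/2}$, which moves $Z_n$ on the scale $m_n/\sqrt n$. If this does not vanish, the lower tail of $Z_n$ is too heavy for a Gumbel limit. See Section~\ref{sec:pnec}.
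\end{proof}

The Gumbel limit persists when the variance is estimated and, for narrower bands, when the noise is not Gaussian. Put $\hat\sigma^2=|Y|^2/n$.

\begin{coro}\label{cor}
Assume (H1)--(H2).
\begin{enumerate}[(i)]
\item The limit (\ref{eq:gumbel}) holds with $Z_n/\hat\sigma^2$ in place of $Z_n$.
\item Let the $Y_j$ be i.i.d.\ with mean $0$, variance $1$ and $\PE\rme^{c|Y_1|}<\infty$ for some $c>0$. If $\log W=o(n^{1/7})$, then (\ref{eq:gumbel}) holds for $Z_n$ and for $Z_n/\hat\sigma^2$.
\end{enumerate}
\end{coro}
We do not claim that the ranges in Corollary~\ref{cor} are optimal.

\section{Two sampling schemes}\label{sec:schemes}
We now take random times, independent of $Y$, of one of the following kinds.
\begin{enumerate}
\item[(R)] \emph{Renewal times.} $X_j=U_1+\dots+U_j$, where the $U_j$ are i.i.d.\ and non-negative, with finite mean $\mu$. Their characteristic function $\Phi$ satisfies Cram\'er's condition: $\sup_{|t|\ge\epsilon}|\Phi(t)|<1$ for every $\epsilon>0$.
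\item[(N)] \emph{Nightly times.} $X_j=j+U_j$, where the $U_j$ are i.i.d.\ in $[0,1]$ and have a density of bounded variation. We again write $\Phi$ for their characteristic function, and we set $\mu=1$.
\end{enumerate}
Scheme (R) includes Poisson sampling. Scheme (N) describes one observation per night at a variable hour. Its window has a peak of height about $|\Phi(2\pi k)|$ at $k$ cycles per day, and this height may be close to one.

\begin{theo}\label{th:schemes}
Assume (R) or (N). Let the band be deterministic, with
$$
\liminf_{n\to\infty} n\fmin>0\quad\text{and}\quad \ell=n(\fmax-\fmin)\to\infty\;.
$$
Then the supremum in (\ref{eq:main}), computed conditionally on the times, tends to zero in probability if and only if $\log\ell=o(\sqrt n)$.
\end{theo}

\begin{proof}[Proof (sketch)]
Here $W$ is of the order of $\ell$, so necessity follows from Theorem~\ref{th:nec}. For sufficiency we check (H2). On a short set of frequencies the window is merely bounded away from one. Elsewhere it is sub-Gaussian on the scale $(\log\ell)^{-2}+n^{-1/2}$, which is $o(1/\log\ell)$. See Section~\ref{sec:pschemes}.
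\end{proof}

\section{Detailed proofs}\label{sec:proofs}
We write $u=\sqrt{2z}$, so that $\tau=Lu\,\rme^{-u^2/2}/\sqrt{2\pi}$, and $\tset=\rset/2\pi\zset$. Positive constants $c$ and $C$ may change from line to line and do not depend on $n$.

\subsection{Technical lemmas}
The first four lemmas are quoted from the literature.

\begin{lemma}[Royen \cite{Ro}]\label{lem:gci}
If $A_1,\dots,A_M\subset\rset^n$ are closed, convex and symmetric, then $\PP(Y\in\bigcap_kA_k)\ge\prod_k\PP(Y\in A_k)$.
\end{lemma}

\begin{lemma}[{Normal comparison \cite[Theorem 4.2.1]{LLR}}]\label{lem:berman}
Let $(\xi_p)$ be a finite family of jointly Gaussian standard variables with correlations $r_{pq}$. Partition the indices into groups $\mathcal G_k$, and assume that $|r_{pq}|\le\rho_\star<1$ for $p$ and $q$ in different groups. Then
$$
\PP\Big(\max_p\xi_p\le u\Big)\le\prod_k\PP\Big(\max_{p\in\mathcal G_k}\xi_p\le u\Big)
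+\frac1{2\pi\sqrt{1-\rho_\star^2}}\sum|r_{pq}|\,\rme^{-u^2/(1+|r_{pq}|)}\;,
$$
where the sum is over unordered pairs from different groups.
\end{lemma}

\begin{lemma}[{L\'evy-Leduc, Moulines and Roueff \cite[Lemma 2]{LMR}}]\label{lem:dev}
Under (R), the function $\varphi(t)=n^{-1}\sum_j\rme^{\rmi tX_j}$ satisfies, for all $t\in\rset$ and $x>0$,
$$
\PP(|\varphi(t)-\PE\varphi(t)|\ge x)\le4\exp\left(-\frac{nx^2|1-\Phi(t)|}{16(2+\sqrt2)}\right).
$$
\end{lemma}

\begin{lemma}[{A case of \cite[Proposition 2.1]{CCK}}]\label{lem:cck}
Let $Y$ be as in Corollary~\ref{cor}(ii) and let $Y'$ be standard Gaussian. Let $e_1,\dots,e_N$ be unit vectors of $\rset^n$ with coordinates bounded by $C_0/\sqrt n$, where $n\ge4$ and $N\ge3$. Then the Kolmogorov distance between $\max_i\langle Y,e_i\rangle$ and $\max_i\langle Y',e_i\rangle$ is at most $C\{n^{-1}\log^7(Nn)\}^{1/6}$. The constant depends only on $C_0$ and on the law of $Y_1$.
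\end{lemma}

The next bound is that of Davies \cite{Da}. We include its short proof.

\begin{lemma}\label{lem:davies}
Assume that $|\phi(2\omega)|<1$ on a compact interval $I$, and put $\chi(\omega)=|\Pi(\omega)Y|$. Then, for $u>0$,
$$
\PP\Big(\max_I\chi>u\Big)\le\rme^{-u^2/2}+\frac{u\,\rme^{-u^2/2}}{\sqrt{2\pi}}\int_I\lambda\;.
$$
\end{lemma}
\begin{proof}
Differentiating $\Pi^2=\Pi$ gives $\Pi'=\Pi'\Pi+\Pi\Pi'$ and $\Pi\Pi'\Pi=0$. Hence, where $\chi>0$,
$$
\chi'=\langle Y-\Pi Y,\Pi'w\rangle\;,\qquad w=\Pi Y/\chi\;,
$$
and $\Pi'w$ is orthogonal to $V_\omega$. At a fixed $\omega$, the variables $\chi$, $w$ and $Y-\Pi Y$ are independent, $w$ is uniform on the unit circle of $V_\omega$, and $\PP(\chi>u)=\rme^{-u^2/2}$. Thus $\PE[(\chi')_+\,|\,\chi]=\lambda/\sqrt{2\pi}$.

If $\chi\le u$ at the left end of $I$ and $\max_I\chi>u+\epsilon$, then $\int_I(\chi')_+\mathbf 1\{u<\chi<u+\epsilon\}\ge\epsilon$. Apply Markov's inequality and let $\epsilon\to0$.
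\end{proof}

\subsection{Intermediate results}\label{sec:inter}
Throughout this subsection we assume (H1)--(H2), set $h=1/K$ and fix $\delta\in(0,1)$. Constants may depend on $\delta$, and $n$ is large. For $p=(\omega,\psi)$, put
$$
r_0(p)=\frac1n\sum_{j=1}^n\cos(\omega t_j-\psi)=\mathrm{Re}\{\rme^{-\rmi\psi}\phi(\omega)\}\;.
$$
The mean of $(\omega t_j-\psi)^2$ over $j$ is $|p|^2$, and $1-\cos x\ge x^2/12$ for $|x|\le\pi+1$. Therefore, for $|\omega|\le h$ and $|\psi|\le\pi$,
\begin{equation}\label{eq:r0}
1-r_0(p)\ge|p|^2/12\quad\text{and}\quad1-r_0(p)=|p|^2/2+O(|p|^4)\;.
\end{equation}
Note also that $|\phi^{(k)}|\le K^k$ for every $k$.

\begin{lemma}\label{lem:window}
Let $J_\delta=[\delta h,L]\cup[2a,2b]$. For some $\beta>2$,
\begin{equation}\label{eq:window}
\int_{J_\delta}|\phi|\,L^{\beta g(|\phi|)}=o\Big(\frac L{\log L}\Big)\quad\text{and}\quad\int_{J_\delta}L^{\beta g(|\phi|)}=O(L)\;.
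\end{equation}
Moreover, $\limsup_n\max_{[2a,2b]}|\phi|<1$.
\end{lemma}
\begin{proof}
By (\ref{eq:r0}), $|\phi|\le\rho:=1-(\delta h)^2/12$ on $[\delta h,h]$. Since $g(\rho)<1/2$, we can decrease $\beta$ in (H2), keeping $\beta>2$, so that $\beta g(\rho)<1$. The first estimate follows. The second follows from the first and from $\rme^y\le1+y\rme^y$.

Let $x=1/(\beta-1)<1$, so that $\beta g(x)=1$. If $|\phi|\ge(1+x)/2$ at a point of $[2a,2b]$, then $|\phi|\ge x$ on a subinterval of length at least $c$. The first integral in (\ref{eq:window}) is then at least $cxL$, which is impossible for large $n$.
\end{proof}

From now on $\beta$ is as in Lemma~\ref{lem:window}. For $p=(\omega,\psi)\in[a,b]\times\tset$, define
$$
v(p)=\sqrt{2/n}\,\big(\cos(\omega t_j-\psi)\big)_{j\le n}\;,\qquad e(p)=\frac{v(p)}{|v(p)|}\;,\qquad\xi(p)=\langle Y,e(p)\rangle\;.
$$
By Lemma~\ref{lem:window}, $|v(p)|^2=1+r_0(2p)$ is bounded away from zero. Hence the partial derivatives of $e$ of any fixed order are bounded in norm, uniformly in $n$ and $p$. As $\psi$ varies, $e(p)$ describes the unit circle of $V_\omega$, so $\sqrt{2Z_n}=\max\xi$. The field $\xi$ has unit variance and correlation
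\begin{equation}\label{eq:r}
r(p,q)=\frac{r_0(p-q)+r_0(p+q)}{\sqrt{(1+r_0(2p))(1+r_0(2q))}}\;.
\end{equation}

For $0\le k<\lfloor L/h\rfloor$, define the cell $I_k=[a+kh,a+(k+1)h]$ and the block $B_k=[a+kh,a+(k+1-\delta)h]$. Call $k$ \emph{regular} if $\int_{2I_k}|\phi|\le(\log L)^{-1}$. By (\ref{eq:window}), all but $o(L)$ indices are regular. When we write $p-q$, its phase is taken in $[-\pi,\pi]$.

\begin{lemma}\label{lem:local}
Uniformly over regular $k$ and $p,q\in I_k\times\tset$,
\begin{equation}\label{eq:local}
1-r(p,q)\ge|p-q|^2/13\;,\qquad1-r(p,q)=\left\{\tfrac12+o(1)+O(|p-q|^2)\right\}|p-q|^2\;,
\end{equation}
and the covariance matrix of $\nabla\xi(p)$ tends to the identity. Moreover, $W_\star/W\to1$.
\end{lemma}
\begin{proof}
The derivatives of $\phi$ are bounded, and $\int_{2I_k}|\phi|\to0$. By the Arzel\`a--Ascoli theorem, $\phi$, $\phi'$ and $\phi''$ tend to zero on $2I_k$, uniformly over regular $k$. By (\ref{eq:r}), the function $q\mapsto r(p,q)-r_0(p-q)$ then tends to zero in $C^2$ norm. It vanishes at $q=p$ together with its gradient, so it is $o(1)|p-q|^2$. Now (\ref{eq:local}) follows from (\ref{eq:r0}).

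Since $|e(p)-e(q)|^2=2(1-r(p,q))$, the Gram matrix of $\partial_\omega e$ and $\partial_\psi e$ tends to the identity. This is the covariance matrix of $\nabla\xi$.

Differentiating $\Pi e=e$ gives $\Pi'e=\partial_\omega e-\Pi\,\partial_\omega e$, so $\lambda$ is bounded on $[a,b]$. The plane $V_\omega$ is spanned by $e$ and $\partial_\psi e$, and both partial derivatives are orthogonal to $e$. Hence $|\Pi'e|\to1$ and $\lambda\to1$, uniformly on regular cells. Thus $\int_a^b\lambda\sim L$.
\end{proof}

Let $\theta>0$ be such that $2\pi/\theta$ is an integer. A \emph{grid of mesh $\theta$} on $B_k$ is the intersection of $B_k\times\tset$ with a translate of $\theta\zset^2$. The next proof starts from the harmonic mean formula, as in \cite{Al}.

\begin{prop}\label{prop:block}
Suppose that $u\to\infty$ and $\eta=u\theta\to0$ as $n\to\infty$. Uniformly over regular $k$ and grids $\mathcal G$ of mesh $\theta$ on $B_k$,
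$$
\PP\Big(\max_{\mathcal G}\xi>u\Big)\ge(1-o(1))\,(1-\delta)h\,\frac{u\,\rme^{-u^2/2}}{\sqrt{2\pi}}\;.
$$
\end{prop}
\begin{proof}
Let $N$ be the number of $q\in\mathcal G$ with $\xi(q)>u$. Then
$$
\PP(N\ge1)=\sum_{p\in\mathcal G}\PP(\xi(p)>u)\;\PE[N^{-1}\,|\,\xi(p)>u]\;.
$$
We have $\#\mathcal G\sim2\pi(1-\delta)hu^2/\eta^2$ and $\PP(\xi(p)>u)\sim\rme^{-u^2/2}/(u\sqrt{2\pi})$. It therefore suffices to show that, along any sequence of choices of $k$, $\mathcal G$ and $p$,
\begin{equation}\label{eq:harm}
\liminf_n\PE[(\eta^2N)^{-1}\,|\,\xi(p)>u]\ge1/(2\pi)\;.
\end{equation}

The field $\zeta(q)=\xi(q)-r(p,q)\xi(p)$ vanishes at $p$ and is independent of $\xi(p)$. Put
$$
T=u(\xi(p)-u)\;,\qquad G=\nabla\zeta(p)=\nabla\xi(p)\;,\qquad H=\max_{I_k\times\tset}\|\nabla^2\zeta\|\;.
$$
We work conditionally on $\xi(p)>u$, which does not affect $\zeta$. The pair $(T,G)$ converges in law to a standard exponential variable and an independent standard Gaussian vector of $\rset^2$. By the Sobolev inequality, $H$ is at most a constant times the sum of the $L^2(I_k\times\tset)$ norms of the derivatives of $\zeta$ of order at most four. These derivatives have bounded variances, so $\PE H\le C$. Hence the event
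$$
\Omega=\big\{H\le\sqrt u\;,\ 14|G|+\sqrt{14T}\le\sqrt u\big\}
$$
has probability tending to one.

Write $q=p+x/u$. On $\Omega$, Taylor's formula gives
$$
u(\xi(q)-u)\le T+\langle G,x\rangle-u^2(1-r(p,q))+\frac{|x|^2}{2\sqrt u}\;.
$$
By the first part of (\ref{eq:local}), the right-hand side is at most $T+|G||x|-|x|^2/14$. So $\xi(q)>u$ forces $|x|\le14|G|+\sqrt{14T}\le\sqrt u$, that is, $|p-q|^2\le1/u$. The second part of (\ref{eq:local}) then shows that
$$
T+\langle G,x\rangle-c_n|x|^2/2>0
$$
for a deterministic sequence $c_n\to1$. This inequality defines a disc of radius $R=(2T/c_n+|G|^2/c_n^2)^{1/2}$. For $q\in\mathcal G$ we have $x\in\eta\zset^2$, so $\eta^2N\le\pi(R+\eta)^2$ on $\Omega$.

Finally, $R^2/2$ converges in law to a variable $\Gamma$ with density $y\rme^{-y}$ on $(0,\infty)$, and $\PE[1/\Gamma]=1$. Fatou's lemma gives (\ref{eq:harm}).
\end{proof}

\begin{prop}\label{prop:dec}
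Fix $A>0$, and let $z=z_n\ge1$ satisfy $\tau=\tau(z)\le A$. There exist a set $\mathcal K$ of regular indices with $\#\mathcal K\sim L/h$, and grids $\mathcal G_k$ on $B_k$ with a common mesh $\theta=o(1/u)$, such that
$$
\PP(Z_n\le z)\le\prod_{k\in\mathcal K}\PP\Big(\max_{\mathcal G_k}\xi\le u\Big)+o(\tau)\;.
$$
\end{prop}
\begin{proof}
On $\mathcal T=\{(\omega,\omega')\in[a,b]^2:\omega-\omega'\ge\delta h\}$, consider the Lipschitz function
$$
D(\omega,\omega')=|\phi(\omega-\omega')|+|\phi(\omega+\omega')|\;.
$$
Both $\omega-\omega'$ and $\omega+\omega'$ lie in $J_\delta$, and $g$ is subadditive. Taking them as new variables, we get from (\ref{eq:window})
\begin{equation}\label{eq:double}
\iint_{\mathcal T}L^{\beta g(D)}=O(L^2)\;,\qquad\iint_{\mathcal T}D\,L^{\beta g(D)}=o\Big(\frac{L^2}{\log L}\Big)\;.
\end{equation}

We first remove strongly correlated blocks. Choose $\rho_0<1$ with $\beta g(\rho_0)>1$. By (\ref{eq:double}), the set $\{D\ge\rho_0\}$ has area $o(L)$. If $k>l$ and $D>(1+\rho_0)/2$ somewhere on $B_k\times B_l$, then this set meets $B_k\times B_l$ in an area at least $c$. So there are only $o(L)$ such pairs $(k,l)$. Let $\mathcal K$ consist of the regular indices that occur in none of them, and let $\mathcal R$ be the union of the squares $B_k\times B_l$ with $k>l$ in $\mathcal K$. By (\ref{eq:r}) and regularity, there are $\alpha_n\ge1$ with $\alpha_n\to1$, and $\rho_\star<1$, such that
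$$
|r(p,q)|\le\rho:=\alpha_nD(\omega,\omega')\le\rho_\star
$$
whenever the frequencies $(\omega,\omega')$ of $p$ and $q$ lie in $\mathcal R$.

Next we estimate
$$
S(u)=u^4\iint_{\mathcal R}\rho\,\rme^{-u^2/(1+\rho)}\;,\quad\text{for which}\quad
\frac{S(u)}\tau=\frac{\sqrt{2\pi}}L\iint_{\mathcal R}\rho\,u^3\exp\Big(-\frac{u^2}2\,\frac{1-\rho}{1+\rho}\Big)\;.
$$
Since $\rho\le\rho_\star$, this ratio decreases in $u$ beyond a fixed level. Let $u_A>1$ be the level at which $\tau=A$. Then $u\ge u_A$, $u_A^2\sim2\log L$ and $u_A^2\rme^{-u_A^2}=2\pi A^2/L^2$. Also $1/(1+\rho)=1-g(\rho)$, and
$$
u_A^2\,g(\rho)\le\alpha_nu_A^2\,g(D)\le\beta g(D)\log L\;.
$$
Hence, by (\ref{eq:double}),
$$
\frac{S(u)}\tau\le\frac{S(u_A)}A\le\frac{C\log L}{L^2}\iint_{\mathcal T}D\,L^{\beta g(D)}\to0\;.
$$
We can therefore choose $\theta$ so that $\eta=u\theta\to0$ and $\eta^{-4}S(u)=o(\tau)$.

For each $k\in\mathcal K$, translate the grid $\mathcal G_k$ uniformly at random, independently for different $k$. Each grid then has intensity $\theta^{-2}=u^2/\eta^2$ on $B_k\times\tset$. The sum in Lemma~\ref{lem:berman} has mean at most $(2\pi)^2\eta^{-4}S(u)$ over these translations. Fix translations for which it does not exceed its mean. Since $Z_n\le z$ implies $\xi\le u$ on all the grids, Lemma~\ref{lem:berman} gives the result.
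\end{proof}

\subsection{Proof of Theorem~\ref{th:bound}}\label{sec:pbound}
Put $\tau_\star=W_\star\sqrt z\,\rme^{-z}$, $y=\rme^{-z/2}<1/4$ and $M=\lfloor\tau_\star/y\rfloor+1$. Split $[a,b]$ into $M$ intervals on which $\lambda$ has the same integral. On each of them, the event $\{\max\chi\le u\}$ is a closed, convex and symmetric set of values of $Y$. By Lemmas~\ref{lem:gci} and~\ref{lem:davies},
$$
\PP(Z_n\le z)\ge(1-x)^M\;,\qquad x=y^2+\tau_\star/M\le y+y^2<1/2\;.
$$
Now $-\log(1-x)\le x(1+x)$ and $Mx\le(1+y)\tau_\star+y^2$. Since $(1+y)(1+y+y^2)\le1+3y$, we obtain (\ref{eq:bound}).

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pmain}
Lemma~\ref{lem:local} gives $W_\star\sim W$. Fix $A>0$, and take any sequence $z=z_n\ge1$ with $\tau=\tau(z)\le A$. Then $z\to\infty$ and $\rme^{-z}=o(\tau)$. By Theorem~\ref{th:bound} and the concavity of $x\mapsto1-\rme^{-x}$,
$$
\PP(Z_n>z)\le1-\rme^{-(1+o(1))\tau}\le(1+o(1))(1-\rme^{-\tau})\;.
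$$
In the other direction, Propositions~\ref{prop:block} and~\ref{prop:dec} give
$$
\PP(Z_n>z)\ge1-\rme^{-(1-\delta-o(1))\tau}-o(\tau)\ge(1-\delta-o(1))(1-\rme^{-\tau})\;,
$$
where we used concavity and $\tau\le(1+A)(1-\rme^{-\tau})$. Since $\delta$ and the sequence are arbitrary, the ratio in (\ref{eq:main}) tends to one uniformly on $\{z\ge1:\tau(z)\le A\}$.

For the other values of $z\ge1$, monotonicity shows that the numerator and the denominator both lie in $[1-\rme^{-A}-o(1),1]$. Letting $A\to\infty$ proves (\ref{eq:main}). Finally, $\tau(\log W+\frac12\log\log W+x)\to\rme^{-x}$, which gives (\ref{eq:gumbel}).

\subsection{Proof of Theorem~\ref{th:nec}}\label{sec:pnec}
Suppose that $m_n\ge\kappa\sqrt n$ along a subsequence, with $\kappa>0$. Fix $x>0$ and define $\sigma>1$ by $\sigma^{-2}=1-x/(\kappa\sqrt n)$. Let $\gamma_\sigma$ be the density of $\sigma Y$. Since $Z_n$ is homogeneous of degree two in $Y$, the Cauchy--Schwarz inequality gives
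$$
\PP(Z_n\le m_n)^2\le\PP(\sigma^2Z_n\le m_n)\int_{\rset^n}\frac{\gamma_1^2}{\gamma_\sigma}
\le\PP(Z_n\le m_n-x)\Big(1-\frac{x^2}{\kappa^2n}\Big)^{-n/2}.
$$
In the limit, $\rme^{-2}\le\exp\{-\rme^x+x^2/(2\kappa^2)\}$, which is false for large $x$. The last assertion of the theorem follows, because (\ref{eq:main}) implies (\ref{eq:gumbel}) when $W\to\infty$.

\subsection{Proof of Corollary~\ref{cor}}
By Theorems~\ref{th:main} and~\ref{th:nec}, $\log W=o(\sqrt n)$. In both cases $\hat\sigma^2=1+O_p(n^{-1/2})$. Hence (\ref{eq:gumbel}) for $Z_n$ implies (\ref{eq:gumbel}) for $Z_n/\hat\sigma^2$, and (i) follows.

For (ii), take a $1/n$-net of $[a,b]\times\tset$ with $O(Ln^2)$ points. The maximum of $\xi$ on this net differs from $\sqrt{2Z_n}$ by at most $C|Y|/n=O_p(n^{-1/2})$, for Gaussian and non-Gaussian noise alike. This error is $o_p(1/\sqrt{\log W})$, so it does not affect (\ref{eq:gumbel}). The coordinates of $e(p)$ are $O(n^{-1/2})$. By Lemma~\ref{lem:cck}, the Kolmogorov distance between the maxima on the net for the two noises tends to zero, which proves (ii).

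\subsection{Proof of Theorem~\ref{th:schemes}}\label{sec:pschemes}
Let $\varphi(t)=n^{-1}\sum_j\rme^{\rmi tX_j}$, so that $|\phi(\omega)|=|\varphi(\omega/s_n)|$. In both schemes $\mu>0$ and $\max_{j\le n}|X_j-j\mu|/n\to0$ almost surely. Consequently, almost surely,
\begin{equation}\label{eq:lln}
\frac{s_n}n\to\frac\mu{\sqrt{12}}\;,\qquad\max_j|t_j|\to\sqrt3\;,\qquad\varphi(x/n)\to\int_0^1\rme^{\rmi\mu xy}\,dy\;,
\end{equation}
the last limit being locally uniform in $x$. Also $|\varphi'|\le2\mu n$ for large $n$. Thus (H1) holds with $K=2$, and $L/\ell$ has a positive limit.

If the supremum in (\ref{eq:main}) tends to zero in probability, then every subsequence has a further subsequence along which it does so almost surely. Theorem~\ref{th:nec} then gives $\log\ell=o(\sqrt n)$.

Conversely, assume that $\log\ell=o(\sqrt n)$. By Theorem~\ref{th:main} and the same subsequence argument, it suffices to prove (H2) in probability, for a deterministic $\beta>2$. For a small constant $c_0>0$, the set $J/s_n$ is eventually contained in
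$$
\tilde J=[c_0/n,\,2\pi\ell/n]\cup[4\pi\fmin,4\pi\fmax]\subset[c_0/n,\infty)\;.
$$
This set is deterministic and has measure $O(\ell/n)$. We need to show that
\begin{equation}\label{eq:goal}
\frac{n\log\ell}\ell\int_{\tilde J}|\varphi(t)|\,\ell^{\beta g(|\varphi(t)|)}\,dt=o_p(1)\;.
\end{equation}

Put $\kappa_n=(\log\ell)^{-2}+n^{-1/2}$, so that $\kappa_n\log\ell\to0$. We will find $\rho<1$ and deterministic sets $E_n$ of measure $O((\log\ell)^4/n)$ such that
\begin{align}
&\PP(|\varphi(t)|\ge x\kappa_n)\le C\rme^{-cx^2}\quad\text{for all }x>0\text{ and }t\in[c_0/n,\infty)\setminus E_n\;,\label{eq:off}\\
&\PP\Big(\sup_{E_n}|\varphi|\le\rho\Big)\to1\;.\label{eq:on}
\end{align}
These imply (\ref{eq:goal}) for any $\beta>2$ with $\beta g(\rho)<1$. Indeed, by (\ref{eq:on}), the set $E_n$ contributes $O_p((\log\ell)^5\ell^{\beta g(\rho)-1})$. Outside $E_n$, (\ref{eq:off}) gives $\PE[|\varphi|\,\rme^{\beta|\varphi|\log\ell}]\le C\kappa_n$, so the remaining contribution has expectation $O(\kappa_n\log\ell)$.

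\emph{Scheme (R).} Since $\Phi(t)=1+\rmi\mu t+o(t)$ at zero, Cram\'er's condition gives $|1-\Phi(t)|\ge c\min(1,t)$ for $t>0$. Put $\nu(t)=n\min(1,t)$. Summing a geometric series, we get $|\PE\varphi(t)|\le\min(1,C/\nu(t))\le C/\sqrt{\nu(t)}$. Together with Lemma~\ref{lem:dev}, this yields
\begin{equation}\label{eq:subg}
\PP(|\varphi(t)|\ge x)\le C\rme^{-c\nu(t)x^2}\;.
\end{equation}
So (\ref{eq:off}) holds with $E_n=[c_0/n,\min(1,(\log\ell)^4/n)]$.

To prove (\ref{eq:on}), apply (\ref{eq:subg}) with $x=1/4$ at the points $k/(8\mu n)\le1$ with $k\ge k_0$, and use $|\varphi'|\le2\mu n$. This shows that $|\varphi|\le1/2$ on $[k_0/(8\mu n),1]$, outside an event of probability at most $C\sum_{k\ge k_0}\rme^{-ck}+o(1)$. On $[c_0/n,k_0/(8\mu n)]$ we use (\ref{eq:lln}), whose last limit has modulus at most some $\rho_1<1$ on $[c_0,\infty)$. Letting $k_0\to\infty$ gives (\ref{eq:on}) with $\rho=(1+\rho_1)/2$.

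\emph{Scheme (N).} Here $\PE\varphi=\Phi F_n$, where $F_n(t)=n^{-1}\sum_{j=1}^n\rme^{\rmi jt}$. Since the density has bounded variation, $|\Phi(t)|\le C/t$ for $t>0$. Also $|F_n(t)|\le\pi/\{n\,\mathrm{dist}(t,2\pi\zset)\}$. Take
$$
E_n=\big\{t\in[c_0/n,(\log\ell)^2]:\ \mathrm{dist}(t,2\pi\zset)\le(\log\ell)^2/n\big\}\;.
$$
On $[c_0/n,\infty)\setminus E_n$ we have $|\PE\varphi|\le C(\log\ell)^{-2}$. Hoeffding's inequality gives $\PP(|\varphi(t)-\PE\varphi(t)|\ge x)\le4\rme^{-nx^2/4}$, and (\ref{eq:off}) follows.

For large $n$ we have $E_n\subset[0,n]$. Hoeffding's inequality on a net of mesh $n^{-2}$ shows that $\sup_{[0,n]}|\varphi-\PE\varphi|=o_p(1)$. Finally, $|F_n|$ is bounded away from one on $[c_0/n,\pi]$, uniformly for large $n$, and so is $|\Phi|$ on $[\pi,\infty)$. This proves (\ref{eq:on}) and completes the proof.

\begin{thebibliography}{99}
\bibitem{Al} D. Aldous, \emph{Probability Approximations via the Poisson Clumping Heuristic}, Springer, 1989.
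\bibitem{Ba} R. V. Baluev, Assessing the statistical significance of periodogram peaks, \emph{Mon. Not. R. Astron. Soc.} 385 (2008), 1279--1285.
\bibitem{CCK} V. Chernozhukov, D. Chetverikov and K. Kato, Central limit theorems and bootstrap in high dimensions, \emph{Ann. Probab.} 45 (2017), 2309--2352.
\bibitem{Da} R. B. Davies, Hypothesis testing when a nuisance parameter is present only under the alternative, \emph{Biometrika} 74 (1987), 33--43.
\bibitem{DM} R. A. Davis and T. Mikosch, The maximum of the periodogram of a non-Gaussian sequence, \emph{Ann. Probab.} 27 (1999), 522--536.
\bibitem{FEF} F. A. M. Frescura, C. A. Engelbrecht and B. S. Frank, Significance tests for periodogram peaks, arXiv:0706.2225.
\bibitem{HB} J. H. Horne and S. L. Baliunas, A prescription for period analysis of unevenly sampled time series, \emph{Astrophys. J.} 302 (1986), 757--763.
\bibitem{LLR} M. R. Leadbetter, G. Lindgren and H. Rootz\'en, \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer, 1983.
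\bibitem{LMR} C. L\'evy-Leduc, E. Moulines and F. Roueff, Frequency estimation based on the cumulated Lomb-Scargle periodogram, arXiv:0801.0158.
\bibitem{Li} G. Lindgren, Extreme values and crossings for the $\chi^2$-process and other functions of multidimensional Gaussian processes, with reliability applications, \emph{Adv. Appl. Probab.} 12 (1980), 746--774.
\bibitem{Lo} N. R. Lomb, Least-squares frequency analysis of unequally spaced data, \emph{Astrophys. Space Sci.} 39 (1976), 447--462.
\bibitem{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.
\bibitem{Sc} J. D. Scargle, Studies in astronomical time series analysis. II, \emph{Astrophys. J.} 263 (1982), 835--853.
\bibitem{Su} M. S\"uveges, Extreme-value modelling for the significance assessment of periodogram peaks, arXiv:1212.0645.
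\bibitem{TW} K. F. Turkman and A. M. Walker, On the asymptotic distributions of maxima of trigonometric polynomials with random coefficients, \emph{Adv. Appl. Probab.} 16 (1984), 819--842.
\bibitem{VdP} J. T. VanderPlas, Understanding the Lomb--Scargle periodogram, \emph{Astrophys. J. Suppl. Ser.} 236 (2018), 16.
\end{thebibliography}
\end{document}
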